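\documentclass[amssymb,prd,aps,amsmath,nofootinbib,twocolumn]{revtex4}
\usepackage{amsmath}

\begin{document}
\title{Dimming the Glow: Limits on light scattered by Dark Matter with any wavelength dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the optical scattering cross section of neutral, point-like Dark Matter without assuming how it depends on wavelength. A particle which light can polarise is also excited by the Coulomb fields of the primordial plasma. The resulting drag is linear in its dipole strength, while the scattering of light away from resonances is quadratic. We combine this with causality and with the requirement, from Milky Way satellites, that Dark Matter has kinetically decoupled by redshift $10^6$. For an electric dipole response which is unchanged since then, and masses $m$ from 1~GeV to 10~TeV, the elastic cross section is below $2\cdot10^{-43}\,(m/\mathrm{GeV})(500\,\mathrm{nm}/\lambda)^4$~cm$^2$ over at least $90\%$ of the optical band. This is about twenty orders of magnitude below the limit from diffuse light around M101, and eight below the best limit on a constant cross section. With resonant lines included, the band-averaged cross section is at most $2.1\cdot10^{-30}\,(m/\mathrm{GeV})$~cm$^2$. We extend the limits to lighter particles, thermally populated levels, arbitrary spin and a magnetic response.
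\end{abstract}

\maketitle

\section{Introduction}
All of the evidence for Dark Matter (DM) is gravitational, and how strongly it scatters light remains an empirical question. Davis and Silk~\cite{DS} pointed out that such scattering would surround a spiral galaxy with a faint glow. From Dragonfly images of M101 they obtained $\sigma\lesssim10^{-23}\,(m/\mathrm{GeV})$~cm$^2$ at $\lambda\approx500$~nm, where $m$ is the DM mass.

Stronger limits follow from the drag which photons exert on DM in the early Universe. This affects the Cosmic Microwave Background (CMB)~\cite{Wilkinson,Stadler,Becker} and the number of Milky Way satellites~\cite{Boehm14,Crumrine,Crumrine26}. The best limit on a constant cross section is $\sigma<4.2\cdot10^{-35}\,(m/\mathrm{GeV})$~cm$^2$~\cite{Crumrine}. However it is set by keV photons, and applies to starlight only if the spectrum is known in between. A cross section which grows with wavelength could evade it~\cite{DS}.

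Our aims are to remove the assumption about the spectrum and to lower the limit itself. Both follow from the same observation. The transitions which allow a particle to scatter light can also be excited by a passing charge, at a rate which is second order in the transition dipole. Non-resonant scattering of light is fourth order. A limit on the first process therefore gives a much smaller limit on the second.

In section~\ref{sec:drag} we use collisions with the plasma to bound the total cross section integrated over frequency. In section~\ref{sec:cont} we use causality to derive our main limit, on the continuum between lines. Section~\ref{sec:lims} examines the assumptions, section~\ref{sec:comp} compares with earlier work and section~\ref{sec:conc} concludes. We use Gaussian units with $\hbar=c=k_B=1$ and $e^2=1/137$.

\section{Constraints from collisions with the primordial plasma\label{sec:drag}}
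We take the DM to be neutral and point-like, with a dipole operator $\mathbf{d}$ which couples to the local electric field as $-\mathbf{d}\cdot\mathbf{E}$. Its polarisability $\alpha(\omega)$ at photon energy $\omega$ is isotropic but otherwise arbitrary. This gives the Thomson angular pattern used in cosmological analyses~\cite{Stadler}, with a free spectrum. Causality and unitarity imply the Kramers--Kronig relation
\begin{equation}
\alpha(\omega)=\alpha_\infty+\int_0^\infty\frac{2\omega'\,\mathrm{d}\nu(\omega')}{\omega'^2-(\omega+i0)^2}.
\label{eq:kk}
\end{equation}
Here $\mathrm{d}\nu=\sum_b|\langle b|d_z|0\rangle|^2\delta(\omega-\omega_b)\,\mathrm{d}\omega\geq0$ is the dipole strength of the ground state, and $\alpha_\infty\geq0$ represents absorption at very high energies. The elastic and total cross sections are
\begin{equation}
\sigma_{\rm el}=\frac{8\pi}{3}\omega^4|\alpha|^2,\qquad
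\sigma_{\rm tot}=4\pi^2\omega\frac{\mathrm{d}\nu}{\mathrm{d}\omega}.
\label{eq:sig}
\end{equation}
The measure $\nu$ may contain any number of lines and continua. For example, a line far below the optical band gives a constant optical cross section.

We need the rate $\Gamma$ at which a plasma at temperature $T$ damps a DM drift velocity $\mathbf{V}$. A drift multiplies the equilibrium distribution of DM momenta $\mathbf{P}$ by $1+\mathbf{P}\cdot\mathbf{V}/T$. By detailed balance the jumps $\mathbf{P}\to\mathbf{P}+\mathbf{q}$ and their inverses have equal equilibrium rates, so that $\langle q_iP_j\rangle=-\langle q_iq_j\rangle/2$. Writing the mean force as $-m\Gamma\mathbf{V}$ gives
\begin{equation}
\Gamma=\frac{D}{6mT},
\label{eq:einstein}
\end{equation}
where $D$ is the equilibrium collision rate weighted by $q^2$. Every process adds to $D$, so we obtain a lower bound on $\Gamma$ by keeping only some of them.

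Consider protons or electrons with number density $n$, and let $\mu$ be their reduced mass with the DM. In a collision the relative momentum changes from $\mathbf{p}$ to $\mathbf{p}'=\mathbf{p}-\mathbf{q}$, and the relative kinetic energy from $E$ to $E'=E-\omega$. The Coulomb field has Fourier amplitude $4\pi e/q$. (The Debye wavenumber, about $10^{-3}$~eV at the epoch of interest, is negligible.) The golden rule gives
\begin{align}
D&=n\Big\langle\int\!\mathrm{d}\omega\,C(\omega)\!\int\!\frac{\mathrm{d}^3p'}{(2\pi)^2}\,(4\pi e)^2\,\delta(E-E'-\omega)\Big\rangle\nonumber\\
&=16\pi e^2n\mu\int_{-\infty}^{\infty}\mathrm{d}\omega\,C(\omega)\,\langle p'\rangle ,
\label{eq:D}
\end{align}
where $C(\omega)$ is the dipole strength per unit $\omega$, averaged over the thermally occupied internal states.\footnote{For a permanent dipole, $C=\mathcal{D}^2\delta(\omega)$, this gives the momentum-transfer cross section $8\pi e^2\mathcal{D}^2/v^2$. That agrees with eq.~(C8) of ref.~\cite{Dvorkin} after conversion of units.} The weight $q^2$ has cancelled the $1/q^2$ of the squared field. With $y=\omega/2T$ and $\bar p=\sqrt{8\mu T/\pi}$, the Maxwell average is
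\begin{align}
\langle p'\rangle&=\frac{\bar p}{T^2}\int_{\max(0,\omega)}^\infty\!\mathrm{d}E\,\sqrt{E(E-\omega)}\;\mathrm{e}^{-E/T}\nonumber\\
&=\bar p\,\kappa(y),\qquad\kappa(y)=|y|K_1(|y|)\,\mathrm{e}^{-y}.
\label{eq:kappa}
\end{align}
Here $K_1$ is a modified Bessel function, and $\kappa$ decreases from $\kappa(0)=1$ for $y>0$. Since $C(-\omega)=\mathrm{e}^{-2y}C(\omega)$, positive and negative $\omega$ contribute equally to eq.~(\ref{eq:D}).

To connect the early Universe with the present we write
\begin{equation}
C(\omega)\,\mathrm{d}\omega\geq f\,\mathrm{d}\nu\qquad(\omega>0).
\end{equation}
If $\alpha(\omega)$ has not changed, as is assumed when cosmological limits are applied today, the fluctuation-dissipation theorem gives $C\,\mathrm{d}\omega=\mathrm{d}\nu/(1-\mathrm{e}^{-2y})$ and we may take $f=1$. If instead the response changes because excited states are populated, we take $f$ to be the occupation of the ground level. A particle with $N$ internal states has $f\geq1/N$. In either case
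\begin{equation}
\Gamma\geq\frac{16\pi e^2n\mu\bar p\,f}{3mT}\int\kappa\Big(\frac{\omega}{2T}\Big)\,\mathrm{d}\nu .
\label{eq:gamma}
\end{equation}

Our only observational input, besides the background cosmology, is a limit on $\Gamma$. Drag erases perturbations with wavenumbers above $k_{\rm crit}=2aH$, evaluated when $\Gamma$ falls to the Hubble rate $H$~\cite{BS,Nadler}. The Milky Way satellites require $k_{\rm crit}>30\,h$~Mpc$^{-1}$~\cite{Nadler}, which corresponds to decoupling at $z>4.6\cdot10^6$. We impose the weaker condition
\begin{equation}
\Gamma\leq H\quad\text{at}\quad z=10^6 .
\label{eq:input}
\end{equation}
At this redshift $T=235$~eV, $H=1.38\cdot10^{-23}$~eV, $n_p=1.90\cdot10^{11}$~cm$^{-3}$ and $n_e=2.21\cdot10^{11}$~cm$^{-3}$. For photon drag with a constant cross section, eq.~(\ref{eq:input}) would give only $2.0\cdot10^{-33}\,(m/\mathrm{GeV})$~cm$^2$, about fifty times weaker than ref.~\cite{Crumrine}. Our gain therefore does not come from a stricter reading of the data.

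Equations~(\ref{eq:gamma}) and (\ref{eq:input}) give the sum rule
\begin{equation}
\int\kappa\Big(\frac{\omega}{2T}\Big)\,\mathrm{d}\nu\leq S\equiv\frac{3mTH}{16\pi e^2n\mu\bar p\,f}.
\label{eq:S}
\end{equation}
We use a target only when it is lighter than the DM. Heat and momentum are then exchanged at similar rates, so coupled DM has the plasma temperature, as eq.~(\ref{eq:einstein}) assumes. Defining $M=m/(f\,\mathrm{GeV})$ we find
\begin{equation}
\begin{split}
S_p&\leq2.8\cdot10^{-32}\,M~\mathrm{cm}^2\quad(m\geq1~\mathrm{GeV}),\\
S_e&\leq7.4\cdot10^{-28}\,M~\mathrm{cm}^2\quad(m\geq10~\mathrm{MeV})
\end{split}
\end{equation}
for protons and electrons respectively.

Let $\omega_c=T/10=23.5$~eV. Since $\kappa(0.05)=0.947$, the strength below $\omega_c$ is at most $1.06\,S$. By eq.~(\ref{eq:sig}),
\begin{equation}
\int_0^{\omega_c}\sigma_{\rm tot}\,\mathrm{d}\ln\omega\leq42\,S .
\label{eq:total}
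\end{equation}
This covers lines and continuum alike, from the radio to the ultra-violet. For protons it limits the average of $\sigma_{\rm tot}$ over $\ln\lambda$, between 400 and 700~nm, to
\begin{equation}
\bar\sigma_{\rm tot}\leq2.1\cdot10^{-30}\,M~\mathrm{cm}^2 .
\label{eq:band}
\end{equation}

\section{Using Causality to Separate the Continuum from Resonant Lines\label{sec:cont}}
An elastic cross section as large as eq.~(\ref{eq:band}) must be concentrated in very narrow resonances. To show this we split eq.~(\ref{eq:kk}) as $\alpha=\alpha_<+\alpha_>$. The first part contains the strength below $\omega_c$, and the second contains the rest together with $\alpha_\infty$. We bound each of them for $\omega\leq3.1$~eV.

For the first part we have
\begin{equation}
\alpha_<(\omega)=G(\omega+i0)+G(-\omega),\quad G(\zeta)=\int_0^{\omega_c}\!\frac{\mathrm{d}\nu(\omega')}{\omega'-\zeta}.
\end{equation}
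The total weight in $G$ is $\nu_<\leq1.06\,S$, so $0\leq G(-\omega)\leq\nu_</\omega$. The resonant term has no such pointwise bound, since a line can lie anywhere. However it can be large only on a small set. For every $t>0$,
\begin{equation}
\mathrm{length}\,\{\omega:|G(\omega+i0)|>t\}\leq4\nu_</t .
\label{eq:weak}
\end{equation}

This is a form of Kolmogorov's inequality, and we recall the standard proof (see e.g. ref.~\cite{Koosis}). For $w$ in the upper half-plane, let $\theta(w)$ be the angle which the segment $[-t,t]$ subtends at $w$. The function $U=2(1-\theta/\pi)$ is harmonic, positive and bounded. It satisfies $U\geq1$ for $|w|\geq t$, and $U\simeq4\,\mathrm{Im}\,w/\pi t$ as $w\to0$. Since $G$ maps the upper half-plane into itself, $U(G)$ is also bounded and harmonic. Poisson's formula then gives
\begin{equation}
\pi Y\,U(G(iY))=\int\frac{Y^2\,U(G(\omega+i0))}{\omega^2+Y^2}\,\mathrm{d}\omega .
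\end{equation}
As $Y\to\infty$ we have $G(iY)\simeq i\nu_</Y$, so the left side tends to $4\nu_</t$. The right side tends to $\int U\,\mathrm{d}\omega$, which is at least the length in eq.~(\ref{eq:weak}). This proves the inequality.

Take a band of width $\Delta$ and choose $t=4\nu_</\eta\Delta$. Outside a fraction $\eta$ of the band we obtain
\begin{equation}
|\alpha_<(\omega)|\leq1.06\,S\Big(\frac{4}{\eta\Delta}+\frac1\omega\Big).
\label{eq:low}
\end{equation}

The second part has no optical resonances, and obeys
\begin{equation}
0\leq\alpha_>(\omega)\leq\frac{\alpha_>(0)}{1-\omega^2/\omega_c^2}\leq1.02\,\alpha_>(0).
\label{eq:static}
\end{equation}
Equation~(\ref{eq:S}) does not bound $\alpha_>(0)$, because collisions cannot excite states far above $T$. Such states do scatter thermal photons, however, so we use the photon drag as well. The difficulty is that lower states contribute to the amplitude with the opposite sign, and we must bound the possible cancellation.

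Elastic scattering of a photon transfers $\langle q^2\rangle=2\omega^2$, and the photon density per unit $\omega$ exceeds $\omega^2\mathrm{e}^{-\omega/T}/\pi^2$. With $x=\omega/T$ and $s=x^2$, eqs.~(\ref{eq:sig}), (\ref{eq:einstein}) and (\ref{eq:input}) give
\begin{align}
H&\geq\frac{8fT^8}{9\pi m}\int_0^\infty x^8\mathrm{e}^{-x}|\alpha|^2\,\mathrm{d}x\nonumber\\
&\geq\frac{400fT^8}{3\pi m}\int_{16}^{64}|\alpha|^2\,\mathrm{d}s ,
\label{eq:photon}
\end{align}
where we used $x^7\mathrm{e}^{-x}\geq300$ for $4\leq x\leq8$. We average the amplitude over this window with the weight
\begin{equation}
\phi(s)=\frac{\sqrt{(s-16)(64-s)}}{288\pi},
\end{equation}
for which $\int\phi\,\mathrm{d}s=1$ and $\int\phi^2\,\mathrm{d}s=2/9\pi^2$. The Cauchy--Schwarz inequality and eq.~(\ref{eq:photon}) give
\begin{equation}
\int\phi\,\mathrm{Re}\,\alpha\,\mathrm{d}s\leq B\equiv\Big(\frac{mH}{600\pi fT^8}\Big)^{1/2},
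\label{eq:B}
\end{equation}
and numerically $B\leq6.9\cdot10^{-33}\,M^{1/2}$~cm$^3$.

The same average can be computed from eq.~(\ref{eq:kk}). It equals $\alpha_\infty+\int(2/\omega)\,\Phi(\omega^2/T^2)\,\mathrm{d}\nu$, where
\begin{equation}
\Phi(s)=s\;\mathrm{P}\!\!\int\frac{\phi(s')\,\mathrm{d}s'}{s-s'} .
\end{equation}
The Hilbert transform of a semicircle is linear on its support, which gives $\Phi=s(s-40)/288$ for $16\leq s\leq64$. Below this range the integral is smaller in magnitude than at $s=16$, so $\Phi\geq-s/12$. Above it $\Phi\geq1$, because $s/(s-s')\geq1$. Subtracting the average from $\alpha_>(0)$ removes $\alpha_\infty$ and leaves
\begin{equation}
\begin{split}
\alpha_>(0)&\leq B+\frac1T\int F(\omega/T)\,\mathrm{d}\nu,\\
F(x)&=\frac2x\big[\Theta(x-0.1)-\Phi(x^2)\big],
\end{split}
\end{equation}
where $\Theta$ is the step function.

For $x<4$ we have $F\leq2\Theta(x-0.1)/x+x/6$. For $4\leq x\leq8$ we have $F=2/x+x(40-x^2)/144$, which is decreasing and is negative at $x=6.8$. For $x>8$ we have $F\leq0$. Hence $F$ is positive only for states which collisions can excite. Table~\ref{tab:F} shows that $F(x)\leq200\,\kappa(x/2)$ for all $x$, and so eq.~(\ref{eq:S}) gives
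\begin{equation}
\alpha_>(0)\leq B+200\,S/T .
\label{eq:high}
\end{equation}

\begin{table}[t]
\caption{Bounds on $F(x)$ and $\kappa(x/2)$ in each range where $F$ can be positive. We evaluate $F$, or its upper bound, at the lower end of the range, and $\kappa$ at the upper end.}
\label{tab:F}
\begin{ruledtabular}
\begin{tabular}{cccc}
Range of $x$ & $F\leq$ & $\kappa\geq$ & $F/\kappa\leq$\\
\hline
0 to 0.1 & 0.017 & 0.946 & 1\\
0.1 to 1 & 20.1 & 0.502 & 41\\
1 to 4 & 2.17 & 0.0378 & 58\\
4 to 6 & 1.17 & 0.00599 & 196\\
6 to 6.8 & 0.50 & 0.00283 & 177\\
\end{tabular}
\end{ruledtabular}
\end{table}

Combining eqs.~(\ref{eq:low}), (\ref{eq:static}) and (\ref{eq:high}), we find that outside a fraction $\eta$ of the band
\begin{equation}
|\alpha(\omega)|\leq1.02\,B+S\Big(\frac{4.3}{\eta\Delta}+\frac{1.1}{\omega}+\frac{204}{T}\Big).
\label{eq:alpha}
\end{equation}
The band from 400 to 700~nm has $\Delta=1.33$~eV and $\omega\geq1.77$~eV. For $\eta=0.1$ the bracket is below $34~\mathrm{eV}^{-1}=6.7\cdot10^{-4}$~cm. Equation~(\ref{eq:sig}) now gives our main result. For any spectrum, at $90\%$ or more of the frequencies in the optical band,
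\begin{equation}
\sigma_{\rm el}\leq1.1\cdot10^{-43}\,M\big(1+b\sqrt M\big)^2\Big(\frac{500\,\mathrm{nm}}{\lambda}\Big)^4\mathrm{cm}^2 ,
\label{eq:main}
\end{equation}
with $b=0.003$ for protons and $b=72$ for electrons. Table~\ref{tab:res} lists the limits at $M=1$.

Suppose that $\sigma_{\rm el}\propto\lambda^j$ across the band with $j\geq-4$. Then $\lambda^4\sigma_{\rm el}$ does not decrease with $\lambda$, and eq.~(\ref{eq:main}) holds at some wavelength longer than 500~nm. It therefore holds at 500~nm itself. This includes the constant, $\lambda^2$ and $\lambda^4$ models of ref.~\cite{DS}.

Equation~(\ref{eq:alpha}) also applies at longer wavelengths. If every wavelength in the band is multiplied by $r\geq1$, eq.~(\ref{eq:main}) remains valid with $b\to rb$. The limit thus falls at least as fast as $r^{-2}$. Near $100~\mu$m, for protons and $M=1$, it is $2\cdot10^{-52}$~cm$^2$.

\begin{table}[t]
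\caption{Upper limits in cm$^2$ for $M=1$. The continuum limit is eq.~(\ref{eq:main}) at 500~nm, and the band average includes lines. The last row is derived in section~\ref{sec:lims}.}
\label{tab:res}
\begin{ruledtabular}
\begin{tabular}{lccc}
Response, target & $b$ & Continuum & Band average\\
\hline
Electric, protons & 0.003 & $1.1\cdot10^{-43}$ & $2.1\cdot10^{-30}$\\
Electric, electrons & 72 & $6\cdot10^{-40}$ & $6\cdot10^{-26}$\\
Magnetic, protons & 700 & $6\cdot10^{-38}$ & $6\cdot10^{-25}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Limitations due to the decoupling condition and the particle model\label{sec:lims}}
Equation~(\ref{eq:input}) is the usual decoupling criterion with a safety margin. It is not a fit to the satellite data for each spectrum, so we attach no confidence level to our limits. Relaxing it to $\Gamma\leq\gamma H$ simply replaces $M$ by $\gamma M$. Even $\gamma=100$ leaves the proton limit at 1~GeV six orders of magnitude below that of ref.~\cite{Crumrine}.

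A particle which violates our limits would have been coupled for an extended period. The derivation can be repeated at higher $T$ with $\omega_c$ and $f$ fixed, while the plasma is non-relativistic. There $S\propto T^{-1/2}$ and $B\propto T^{-3}$ are smaller, and the coefficient of $S$ in eq.~(\ref{eq:high}) is still at most $20/\omega_c$. A violation therefore implies $\Gamma>H$ at those earlier times too.

The marginal history $\Gamma=H$ can be solved exactly, which provides a check on the criterion. Treat the radiation as a perfect fluid and let $X=k\tau/\sqrt3$, with $\tau$ the conformal time. Let $u$ be $\tau$ times the DM velocity divergence, in units of nine times the primordial potential. The Euler equation is
\begin{equation}
\frac{\mathrm{d}u}{\mathrm{d}X}=j_1+\frac{\Gamma}{HX}\Big(\frac{X^2j_1'}{2}-u\Big),
\end{equation}
where $j_l(X)$ are spherical Bessel functions. Inside the horizon the density contrast is proportional to $1/2+\int_0^Xu\,\mathrm{d}\ln X$. For $\Gamma=0$ we have $u=1-j_0$ and this tends to $\ln X+0.08$. For $\Gamma=H$ we have $u=Xj_1/2$ and it equals $1-j_0/2$. Ref.~\cite{Crumrine} requires at least a quarter of the collisionless power at $k=73\,h$~Mpc$^{-1}$. That mode has $X=13.5$ at $z=10^6$, by which time its power ratio has fallen to $0.13$.

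Our collision rate uses the Born approximation. Equation~(\ref{eq:input}) allows a mean momentum-transfer cross section of $3mH/4n\bar p$, which is below $5\cdot10^{-7}\,(m/\mathrm{GeV})$ times the unitarity scale $4\pi/\bar p^2$. The approximation is thus accurate at the limit for $M\lesssim10^4$, and we restrict our results to this range. It fails only when collisions approach the unitarity scale, and we regard such strong scattering as excluded. We also assume that no other force is tuned to cancel the Coulomb amplitude.

The assumption of an isotropic response can be removed. Consider DM with spin $J$ and no permanent dipole. The Kramers--Heisenberg amplitude is a matrix $\hat\alpha$ on the $3(2J+1)$ states of polarisation and spin. In $\sigma_{\rm el}$ we must replace $|\alpha|^2$ by $\|\hat\alpha\|^2=\mathrm{Tr}\,\hat\alpha^\dagger\hat\alpha/3(2J+1)$. The scalar part of $\hat\alpha$ obeys eq.~(\ref{eq:kk}) and its modulus is at most $\|\hat\alpha\|$, so eqs.~(\ref{eq:S}) and (\ref{eq:high}) are unchanged.

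By rotational symmetry, a level of spin $J'$ contributes its strength times $\Pi/\|\Pi\|^2$ to the resonant term, where $\Pi$ projects onto total spin $J'$. The non-resonant term has the polarisation indices transposed, which preserves the norm. Since $\|\Pi\|^2=(2J'+1)/3(2J+1)\geq1/9$, each of these matrices has norm at most 3. We apply eq.~(\ref{eq:weak}) with $\eta/3$ to each of the at most three values of $J'$. Equation~(\ref{eq:alpha}) then bounds $\|\hat\alpha\|$ after the replacements $B\to3B$ and $S\to9S$.

A magnetic response of the form (\ref{eq:kk}) is excited by the magnetic moment of the proton, $g_pe/2m_p$ with $g_p=2.79$. Its spin-averaged squared field is $g_p^2q^2/2m_p^2$ times the squared Coulomb field. The angular average of $q^2$ is $2\mu(E+E')$. With the weight in eq.~(\ref{eq:kappa}), the mean of $E+E'$ is $2TyK_2(y)/K_1(y)\geq4T$. The drag is therefore at least that in eq.~(\ref{eq:gamma}) times
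\begin{equation}
4g_p^2\mu T/m_p^2\geq4.0\cdot10^{-6}.
\end{equation}
All of our results then hold with $S=7\cdot10^{-27}\,M$~cm$^2$, which gives the last row of table~\ref{tab:res}.

Three kinds of model lie outside our analysis. The first is extended DM. The size must be well below $1/\bar p$, for which $10^{-12}$~cm suffices with protons and $10^{-10}$~cm with electrons. The second is DM which acquires its optical response after $z=10^6$, such as dark atoms which recombine late. The M101 limit still applies to these two cases, since it depends only on the DM as it is today. The third is an amplitude which is not of the dipole form (\ref{eq:kk}), for example the exchange of a light scalar coupled to two photons.

A net charge would add a Thomson amplitude to $\omega^2\alpha$. However the charge must be below $10^{-6}e$ at $m=1$~GeV~\cite{McDermott}. This corresponds to a cross section of $2\cdot10^{-55}$~cm$^2$, which is negligible here.

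\section{Comparison with earlier limits and related methods\label{sec:comp}}
The M101 limit~\cite{DS} applies to the light in a broad filter, so the corresponding result here is eq.~(\ref{eq:band}). For $f=1$ it is stronger by a factor of $5\cdot10^6$. For the smooth spectra considered in that work the relevant result is eq.~(\ref{eq:main}), and the factor is about $10^{20}$. Since the glow is linear in the cross section, these factors correspond to about 17 and 50 magnitudes in surface brightness. Ref.~\cite{DS} also suggested that a $\lambda^4$ law could reach a tenth of the Thomson cross section at $100~\mu$m for $m=1$~GeV. Our limit excludes this for the particles considered here.

For a constant cross section the CMB gives $1.5\cdot10^{-30}\,(m/\mathrm{GeV})$~cm$^2$~\cite{Stadler}. Satellites give $4.2\cdot10^{-35}\,(m/\mathrm{GeV})$~cm$^2$~\cite{Crumrine}, and nearly the same value is found in ref.~\cite{Crumrine26}. For $f=1$ our proton limit is more than $2\cdot10^8$ times smaller than the satellite limit between 1~GeV and 10~TeV. At 1~GeV the electron and magnetic limits are smaller by about $7\cdot10^4$ and $700$. The gain comes from including the collisions which must accompany photon scattering. In particular, the DM-photon and DM-baryon couplings of a point-like dipole scatterer cannot be varied independently, as they are in phenomenological fits~\cite{Becker}.

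The closest precedent is the work of Sigurdson et al.~\cite{Sigurdson}, who found that baryon drag is more important than photon drag for DM with a permanent dipole moment (see also refs.~\cite{Dvorkin,AH}). Ganguly and Alam~\cite{Ganguly} searched for a single optical magnetic dipole line, and compared their limits with those on DM-proton scattering. For individual effective operators, laboratory and annihilation searches can be far more sensitive than photon scattering~\cite{Kavanagh,Stenhouse}, and we do not claim to improve on those searches. Each of these studies fixes the spectrum, whereas eqs.~(\ref{eq:total}) and (\ref{eq:alpha}) hold for all spectra at once.

Our tools are also known in other settings. The relation between collisional excitation and optical strength is due to Bethe~\cite{Bethe}. Purcell applied the Kramers--Kronig relation to interstellar dust~\cite{Purcell}, and Gardner and Latimer applied it to the refractive index of DM~\cite{Gardner}. To our knowledge they have not previously been combined into a limit on the scattering of light by DM.

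\section{Conclusion\label{sec:conc}}
We have shown that early kinetic decoupling limits the light which point-like DM can scatter today, whatever the spectrum of its dipole response. Collisions with the plasma bound the strength of all transitions below about a keV. Photon drag bounds the effect of those above, and causality converts the two into a limit at optical wavelengths.

For an unchanged electric response and masses from 1~GeV to 10~TeV, the continuum cross section near 500~nm is below $2\cdot10^{-43}\,(m/\mathrm{GeV})$~cm$^2$, and the limit strengthens in the infra-red. Any brighter elastic signal must lie in narrow lines. Even these are about 17 magnitudes fainter in a broad filter than the glow probed in M101. A detection of diffuse light scattered by a DM halo would therefore point to particles which are extended, which formed late, or which scatter through some other mechanism.

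\end{document}
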